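\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ak}{\mathfrak{k}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\ac}{\mathfrak{c}}
\newcommand{\ah}{\mathfrak{h}}
\newcommand{\al}{\mathfrak{l}}
\newcommand{\an}{\mathfrak{n}}
\newcommand{\ap}{\mathfrak{p}}
\newcommand{\as}{\mathfrak{s}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
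\newcommand{\Map}{\mathrm{Map}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title[Nonabelian cohomology of infinite groups]{Nonabelian cohomology of infinite groups with coefficients in Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{nonabelian cohomology, maximal compact subgroup, amenable group, representation variety.}

\subjclass[2020]{20J06; 22E15; 14M35; 57S20.}

\begin{abstract}
An and Wang proved that if a finite group $A$ acts on a connected Lie group $G$, then $H^1(A,K)\rightarrow H^1(A,G)$ is bijective for every invariant maximal compact subgroup $K$. We show that their theorem holds for a topological group $A$ if and only if all continuous finite-dimensional representations of $A$ are bounded. Beyond this range we compare the spaces of cocycles, for actions through compact groups. When $A$ is finitely generated and amenable and $G$ is reductive, we show that $Z^1(A,G)$ deformation retracts onto $Z^1(A,K)$. When $A$ is finitely generated and virtually nilpotent, we determine exactly when $Z^1(A,K)\rightarrow Z^1(A,G)$ is a homotopy equivalence for all connected Lie groups $G$, and when it is one for all real algebraic groups $G$. We also disprove the conjecture of Florentino and Lawton that the character varieties of right-angled Artin groups retract onto their compact counterparts.
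\end{abstract}

\maketitle

\section{Introduction}

Suppose that a topological group $A$ acts continuously by automorphisms on a topological group $G$, in which case $G$ is called an $A$-module. We write $Z^1(A,G)$ for the set of cocycles, that is, of continuous maps $\alpha:A\rightarrow G$ with $\alpha(ab)=\alpha(a)a(\alpha(b))$. The group $G$ acts on it by $(g\cdot\alpha)(a)=g\alpha(a)a(g)^{-1}$, and the set of orbits is the nonabelian cohomology $H^1(A,G)$. For the trivial action we have $Z^1(A,G)=\Hom(A,G)$.

Extending a result of Serre \cite[III.4.5]{Se1}, An and Wang \cite[Theorem 1.1]{AW} proved that for $A$ finite and $G$ a connected Lie group, $G$ has an $A$-invariant maximal compact subgroup $K$, and $H^1(A,K)\rightarrow H^1(A,G)$ is bijective for each such $K$. An, Liu and Wang \cite{ALW} obtained the same conclusion when $A$ is a compact Lie group and $G$ has finitely many components. In this paper we find the exact range of this theorem, and prove homotopy versions of it outside that range.

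All topological groups are Hausdorff, and finitely generated groups are discrete. We call an action of $A$ on a Lie group \emph{bounded} if it factors through a continuous homomorphism to a compact Lie group of automorphisms.

\begin{theorem}\label{bijective}
For a topological group $A$, the following statements are equivalent.\\
(i) Every continuous homomorphism $A\rightarrow\GL_n(\RR)$, $n\geq1$, has bounded image;\\
(ii) Every Lie group $G$ with finitely many components and an $A$-module structure has an $A$-invariant maximal compact subgroup $K$, and $H^1(A,K)\rightarrow H^1(A,G)$ is bijective for each such $K$;\\
(iii) For the trivial action, $H^1(A,\SO_n(\RR))\rightarrow H^1(A,\SL_n(\RR))$ is surjective for all $n$.
\end{theorem}

Besides all compact groups, condition (i) covers all torsion groups, by Schur's theorem, and all finitely generated infinite simple groups. If the coefficients are allowed to be locally compact, the range becomes smaller.

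\begin{theorem}\label{lc}
Statement (ii) of Theorem \ref{bijective} holds for all almost connected locally compact groups $G$ if $A$ is a directed union of compact subgroups. For discrete $A$, it holds for all such $G$ if and only if $A$ is locally finite.
\end{theorem}

For compact $A$, the existence of $K$ and the surjectivity in Theorem \ref{lc} are due to Sahleh and Koshkoshi \cite{SK}.

Theorem \ref{bijective} excludes $A=\ZZ$, although $Z^1(\ZZ,K)=K$ and $Z^1(\ZZ,G)=G$ are homotopy equivalent. For finitely generated $A$, give $Z^1(A,G)$ the topology of pointwise convergence. If $A$ is finite and $G$ is connected, then $H^1(A,G)=\pi_0Z^1(A,G)$ by \cite[Theorem 1.2]{AW}. So the theorem of An and Wang is the $\pi_0$ part of the assertion that
\begin{equation}\label{E:incl}
Z^1(A,K)\hookrightarrow Z^1(A,G)
\end{equation}
is a homotopy equivalence. For reductive $G$, we prove this assertion for all finitely generated amenable groups.

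\begin{theorem}\label{amenable}
Let $A$ be a finitely generated group with no nonabelian free subgroup, for example an amenable one. Let $G$ be a Lie group with finitely many components and reductive Lie algebra, with a bounded action of $A$. Then for every $A$-invariant maximal compact subgroup $K$, $Z^1(A,K)$ is a $K$-equivariant strong deformation retract of $Z^1(A,G)$.
\end{theorem}

\begin{corollary}\label{flawed}
Let $A$ be as in Theorem \ref{amenable}, and let $G$ be a complex reductive algebraic group with a maximal compact subgroup $K$. Then $\Hom(A,K)/K$ is a strong deformation retract of the character variety $\Hom(A,G)\git G$.
\end{corollary}

For the trivial action on a reductive algebraic group, Theorem \ref{amenable} was proved by Pettet and Souto \cite{PS} for abelian groups, and by Bergeron \cite{Be} for nilpotent groups, after work of Silberman and Souto on expanding nilpotent groups (see \cite{Be}). Bergeron and Silberman \cite{BS} treated certain Baumslag--Solitar groups. Corollary \ref{flawed} was known for abelian groups \cite{FL1}, nilpotent groups \cite{Be}, and virtually nilpotent K\"ahler groups \cite{BF}; see \cite{FL2} for further cases and a survey.

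Next we drop the assumption that $G$ is reductive. A finitely generated virtually nilpotent group has a subgroup of finite index which is a lattice in a simply connected nilpotent Lie group. The Lie algebra $\an$ of the latter is its \emph{Malcev algebra}. Let $\End(\an)$ be the set of Lie algebra endomorphisms of $\an$, with the Euclidean topology.

\begin{theorem}\label{nilpotent}
Let $A$ be a finitely generated virtually nilpotent group with Malcev algebra $\an$.\\
(i) The map \eqref{E:incl} is a homotopy equivalence for all connected Lie groups $G$ with a bounded $A$-action if and only if $A$ is virtually cyclic (possibly finite);\\
(ii) It is a homotopy equivalence for all real linear algebraic groups $G$ on which $A$ acts through a finite group of algebraic automorphisms if and only if $\End(\an)$ is connected.
\end{theorem}

The sufficiency in (i) will be proved for all finitely generated virtually free groups. The condition in (ii) holds if $\an$ has a positive grading. In particular, the homotopy equivalence of Pettet and Souto holds for all virtually abelian $A$ and all real or complex linear algebraic groups, reductive or not. The two obstructions were known in examples. The first appears for $\ZZ^2$ and the Heisenberg group modulo a central cyclic subgroup (see \cite{AV}, which studies commuting elements in nilpotent Lie groups). The second appears in the appendix of \cite{Be}.

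Some hypothesis on $A$ is needed in Theorem \ref{amenable}, as cocompact lattices in $\SL_2(\CC)$ show \cite{Be}. Florentino and Lawton \cite{FL1,FL2} conjectured that the conclusion of Corollary \ref{flawed} holds for all right-angled Artin groups. This is false.

\begin{theorem}\label{pentagon}
Let $A=\langle a_i\ (i\in\ZZ/5\ZZ)\mid a_ia_{i+1}=a_{i+1}a_i\rangle$, $G=\SO_3(\CC)$ and $K=\SO_3(\RR)$. Then neither $\Hom(A,K)\rightarrow\Hom(A,G)$ nor $\Hom(A,K)/K\rightarrow\Hom(A,G)\git G$ is a homotopy equivalence.
\end{theorem}

We do not determine all finitely generated groups satisfying the conclusion of Theorem \ref{amenable}, nor do we extend the classification in Theorem \ref{nilpotent} to other amenable groups.

The paper is arranged as follows. Section 2 recalls the structure of $G$ relative to $K$. In Section 3 we prove Theorems \ref{bijective} and \ref{lc}, by reducing to the compact situation of \cite{ALW}. Section 4 contains the proof of Theorem \ref{amenable}. As in \cite{Be}, we retract onto minimal vectors and then rescale eigenvalues. The argument of \cite{Be} rests on minimal representations consisting of normal matrices, which fails already for virtually cyclic groups. We replace this by a weaker property on a subgroup of finite index, and extend the rescaling to $A$ by a cocycle. In Section 5 we prove Theorem \ref{nilpotent}, by gluing logarithms of a representation with a partition of unity. Theorem \ref{pentagon} is proved in Section 6 by Smith theory.

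\section{Preliminaries on cocycles and maximal compact subgroups}

Let $G$ be a Lie group with finitely many components, $C$ a compact Lie group acting on it by automorphisms, and $L=G\rtimes C$.

\begin{fact}[\cite{Ho1}, Chapter XV, Theorem 3.1; \cite{ALW}, Sections 2 and 3]\label{F:max}
(i) A maximal compact subgroup of a Lie group with finitely many components meets every component, and contains a conjugate of every compact subgroup.\\
(ii) $G$ has a $C$-invariant maximal compact subgroup $K$. For each such $K$, the group $M=K\rtimes C$ is maximal compact in $L$. Moreover, there are a finite-dimensional real representation $E$ of $M$ and a smooth map $s:E\rightarrow G$, with $s(0)=e$ and $s(mx)=ms(x)m^{-1}$ for $m\in M$, such that $(x,k)\mapsto s(x)k$ is a diffeomorphism $E\times K\rightarrow G$.
\end{fact}

Thus $L/M=G/K$ is isomorphic to $E$ as an $M$-space, and the fixed point set in $L/M$ of any compact subgroup of $L$ is diffeomorphic to a Euclidean space. The next lemma is the computation behind the injectivity in \cite{AW,ALW}.

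\begin{lemma}\label{L:transporter}
Let $f_1,f_2:B\rightarrow M$ be homomorphisms from a group $B$. Put $T_G=\{g\in G\mid gf_2g^{-1}=f_1\}$ and $T_K=T_G\cap K$. Then $T_G=s(E^{f_1(B)})\,T_K$. In particular, $T_K\rightarrow T_G$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
We may assume that $f_1$ and $f_2$ have the same projection to $C$, for otherwise both sets are empty. For $g=s(x)k$ and $b\in B$ we then have
$$f_1(b)gf_2(b)^{-1}=s(f_1(b)x)\cdot f_1(b)kf_2(b)^{-1},$$
and the second factor lies in $K$. This equals $g$ for all $b$ if and only if $x\in E^{f_1(B)}$ and $k\in T_K$.
\end{proof}

Given a bounded action of $A$ on $G$, we always take $C$ to be the closure of the image of $A$. Then the $A$-invariant maximal compact subgroups are the $C$-invariant ones. A cocycle $\alpha$ defines the homomorphism $\widetilde\alpha:A\rightarrow L$ whose value at $a$ is $\alpha(a)$ times the image of $a$ in $C$. This identifies $Z^1(A,G)$ with the set of continuous lifts of $A\rightarrow C$ to $L$, and the action of $G$ with conjugation.

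\section{Nonabelian cohomology of groups with bounded representations}

We say that $A$ \emph{has bounded representations} if it satisfies (i) of Theorem \ref{bijective}. By inducing representations, one sees that this property passes to open subgroups of finite index. Two lemmas are needed.

\begin{lemma}\label{L:bounded-hom}
If $A$ has bounded representations and $L$ is a Lie group with finitely many components, then every continuous homomorphism $f:A\rightarrow L$ has relatively compact image.
\end{lemma}

\begin{proof}
We use induction on $\dim L$, the case $\dim L=0$ being trivial.

Suppose that $L_0$ is not semisimple. The closure $N$ of the last nontrivial derived subgroup of its radical is a connected abelian normal subgroup of $L$. By induction, $f(A)$ lies in a closed subgroup $L_1\supset N$ with $L_1/N$ compact. Let $T$ be the maximal compact subgroup of $N$. By Iwasawa's splitting theorem \cite[Chapter III, Theorem 2.3]{Ho1}, $L_1/T$ is the semidirect product of the vector group $V=N/T$ with a compact group. So $L_1$ acts properly on $V$ by affine maps. An affine action on $V$ comes from a linear action on $V\oplus\RR$, so the orbits of $A$ are bounded. Hence $f(A)$ is relatively compact.

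Suppose that $L_0$ is semisimple. Then $\Ad(L)$ is open in $\Aut(\al)$, hence closed in $\GL(\al)$, and $\Ad(f(A))$ lies in a maximal compact subgroup $O$ of $\Ad(L)$. Put $L_1=\Ad^{-1}(O)$. Since $L/L_1\cong\Ad(L)/O$ is contractible, $L_1$ has finitely many components. If $\dim L_1<\dim L$, we apply the induction hypothesis to $L_1$. Otherwise $\Ad(L)$ is compact, and so is $L$ by Weyl's theorem.
\end{proof}

\begin{lemma}\label{L:bounded-action}
If $A$ has bounded representations, then every action of $A$ on a Lie group $G$ with finitely many components is bounded.
\end{lemma}

\begin{proof}
The group $\Aut(G)$ is a Lie group \cite{Ho2}, and we must show that the image of $A$ in it is relatively compact. Since $\Aut(G_0)$ is a closed subgroup of $\GL(\g)$, the image of $A$ in $\Aut(G_0)$ is relatively compact. So the action on $G_0$ factors through a compact Lie group $C'$.

Let $A_1$ be the kernel of the action on $G/G_0$, which is open and of finite index. For $g\in G$, the map $a\mapsto g^{-1}a(g)$ belongs to $Z^1(A_1,G_0)$. By Lemma \ref{L:bounded-hom} applied to $A_1\rightarrow G_0\rtimes C'$, its image is relatively compact. Hence so is the $A$-orbit of $g$. Now an automorphism is determined by its restriction to $G_0$ and its values on finitely many coset representatives. It follows that every sequence of automorphisms coming from $A$ has a subsequence which, together with its inverses, converges uniformly on compact sets. This proves the lemma.
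\end{proof}

\begin{proof}[Proof of Theorem \ref{bijective}]
``(i)$\Rightarrow$(ii)''. By Lemma \ref{L:bounded-action} we are in the setting of Section 2, so $K$ exists. Let $\alpha\in Z^1(A,G)$. By Lemma \ref{L:bounded-hom}, $\widetilde\alpha(A)$ is relatively compact in $L$, so it fixes a point $gK$ of $L/M=G/K$. This means that $g^{-1}\cdot\alpha$ takes values in $K$, which gives the surjectivity. The injectivity follows from Lemma \ref{L:transporter}.

``(ii)$\Rightarrow$(iii)'' is a special case.

``(iii)$\Rightarrow$(i)''. For a continuous representation $\rho$, the representation $\rho\oplus(\det\rho)^{-1}$ is conjugate to an orthogonal one. So $\rho$ is bounded.
\end{proof}

For Theorem \ref{lc} we use the Gleason--Yamabe theorem: an almost connected locally compact group has arbitrarily small compact normal subgroups with Lie quotient \cite[Section 4.6]{MZ}.

\begin{proof}[Proof of Theorem \ref{lc}]
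Let $A$ be the directed union of compact subgroups $A_i$. In a finite-dimensional representation, the spaces of $A_i$-invariant quadratic forms decrease with $i$, hence stabilize, and each contains a positive definite form. So $A$ has bounded representations.

The group $G$ has a largest compact normal subgroup $N$, and $G/N$ is a Lie group with finitely many components. The subgroup $N$ is $A$-invariant, and the maximal compact subgroups of $G$ are the preimages of those of $G/N$. So the existence of $K$ and the surjectivity follow from Theorem \ref{bijective} for $G/N$.

Let $\alpha,\beta\in Z^1(A,K)$ be cohomologous in $G$, and fix $i$. The group $G\rtimes A_i$ is almost connected. Let $N'$ run through the intersections with $G$ of its compact normal subgroups with Lie quotient. These $N'$ are $A_i$-invariant, lie in $K$, and form a downward directed family with trivial intersection. By Theorem \ref{bijective} for $A_i$ and the Lie group $G/N'$, the set of $k\in K$ with $k\cdot\alpha\equiv\beta\pmod{N'}$ on $A_i$ is nonempty. It is also closed. By compactness, the closed set of $k\in K$ with $k\cdot\alpha=\beta$ on $A_i$ is nonempty. Letting $i$ vary and using compactness again, we get $k\in K$ with $k\cdot\alpha=\beta$.

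Conversely, suppose that $A$ is discrete and has an infinite finitely generated subgroup $B$. The trivial $\QQ B$-module $\QQ$ is finitely presented and not projective, hence not flat. By Shapiro's lemma, there is therefore a $\QQ A$-module $P$ with $H_1(A,P)\neq0$. For a divisible abelian group $D$ we have
$$H^1(A,\Hom(P,D))=\Hom(H_1(A,P),D).$$
So we can choose a cocycle $\gamma:A\rightarrow\Hom(P,\RR)$ whose reduction $\overline\gamma$ modulo $\ZZ$ is not a coboundary in the compact group $K=\Hom(P,\RR/\ZZ)$. Let $A$ act on $G=K\times\RR$ by $a(k,t)=(a(k)+\overline{t\gamma(a)},t)$. Then $K$ is the maximal compact subgroup of $G$, and $\overline\gamma(a)=a(0,1)-(0,1)$ is a coboundary in $G$. Hence $H^1(A,K)\rightarrow H^1(A,G)$ is not injective.
\end{proof}

\section{Cocycles with coefficients in reductive Lie groups}

In this section $A$ is any finitely generated group. We call a representation $A\rightarrow\GL_n(\RR)$ \emph{elementary} if the Lie algebra of the Zariski closure of its image has a compact Levi factor. This depends only on the semisimplification, and hence only on the character. If $\g$ is reductive, we call $\alpha\in Z^1(A,G)$ \emph{elementary} if the representation $a\mapsto\Ad(\alpha(a))\,da$ on $[\g,\g]$ is elementary. We prove the following stronger form of Theorem \ref{amenable}.

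\begin{theorem}\label{T:elementary}
Let $A$ be a finitely generated group, and let $G$ be a Lie group with finitely many components, reductive Lie algebra and a bounded $A$-action. Let $K$ be an $A$-invariant maximal compact subgroup. Then $Z^1(A,K)$ is a $K$-equivariant strong deformation retract of the space of elementary cocycles in $Z^1(A,G)$.
\end{theorem}

We first treat a matrix group. Let $H\subset\GL_n(\RR)$ be a real algebraic group which is closed in the space $\mathrm M_n(\RR)$ of all matrices and stable under transposition. Let $O=H\cap\mathrm O(n)$, and let $\ap$ be the space of symmetric matrices in $\ah$. A finite generating set $S$ of $A$ embeds $\Hom(A,H)$ as a closed subset of $\mathrm M_n(\RR)^S$. Put
$$\|\rho\|^2=\sum_{a\in S}\tr(\rho(a)^T\rho(a)),\qquad \mu(\rho)=\sum_{a\in S}\big(\rho(a)\rho(a)^T-\rho(a)^T\rho(a)\big).$$
For $X\in\ap$, the derivative of $\|e^{tX}\rho e^{-tX}\|^2$ at $t=0$ is $2\tr(X\mu(\rho))$. We call $\rho$ \emph{minimal} if it has the least norm in its $H$-conjugacy class.

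\begin{fact}[\cite{RS}; \cite{Ri}, Theorems 3.6 and 11.4; see also \cite{Be}]\label{F:RS}
(i) $\rho$ is minimal if and only if $\mu(\rho)\perp\ap$. In this case its conjugacy class is closed, and the minimal elements of the class form one $O$-orbit.\\
(ii) There is an $O$-equivariant strong deformation retraction $r_t$ of $\Hom(A,H)$ onto the set of minimal elements, such that $r_t(\rho)$ lies in the closure of the class of $\rho$.\\
(iii) The class of $\rho$ is closed if and only if the Zariski closure of $\rho(A)$ is reductive.
\end{fact}

\begin{fact}[\cite{Mo1}]\label{F:Mostow}
Every reductive real algebraic subgroup of $H$ has an $H$-conjugate $R$ which is stable under transposition. For such $R$ we have $R=(R\cap O)\exp(\mathrm{Lie}(R)\cap\ap)$.
\end{fact}

Recall that $g\in\GL_n(\RR)$ is uniquely a product of two commuting matrices, the first diagonalizable with positive eigenvalues and the second with all eigenvalues of modulus $1$. The first is the \emph{hyperbolic part} of $g$. Let $A'$ be the intersection of the subgroups of $A$ of index at most $n!$. It is normal and of finite index. For $b\in A'$, let $\lambda_\rho(b)$ be the logarithm of the hyperbolic part of $\rho(b)$.

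\begin{lemma}\label{L:hyperbolic}
Let $\rho\in\Hom(A,H)$ be minimal and elementary.\\
(i) $\lambda_\rho$ is a homomorphism from $A'$ to an abelian subalgebra of the Lie algebra of the Zariski closure of $\rho(A)$, and $\{e^{-\lambda_\rho(b)}\rho(b)\mid b\in A'\}$ is bounded;\\
(ii) $\lambda_\rho(b)$ is symmetric for all $b\in A'$;\\
(iii) $\lambda_\rho(b)$ depends continuously on the minimal elementary representation $\rho$.
\end{lemma}

\begin{proof}
(i) By Facts \ref{F:RS} and \ref{F:Mostow}, $\rho$ has a conjugate $\rho'$ whose image has a Zariski closure $R$ stable under transposition. As the Levi factor is compact, $\ba=\mathrm{Lie}(R)\cap\ap$ is central in $\mathrm{Lie}(R)$. Thus $R=\exp(\ba)(R\cap O)$ normalizes $\ba$, and permutes the weight spaces of $\ba$ in $\RR^n$. These are mutually orthogonal, and there are at most $n$ of them. So $\rho'(A')$ preserves each weight space, that is, it centralizes $\ba$. For $b\in A'$ write $\rho'(b)=e^{X_b}k_b$ with $X_b\in\ba$ and $k_b\in O$. Then $k_b$ centralizes $\ba$. Hence $\lambda_{\rho'}(b)=X_b$, and $b\mapsto X_b$ is a homomorphism. This proves (i) for $\rho'$, and so for $\rho$.

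(ii) Let $Z$ be the centralizer of $\ba$ in $H$. Choose $\rho''$ of least norm in the closure of the $Z$-conjugacy class of $\rho'$. Each $\rho''(a)$ permutes the weight spaces in the same way as $\rho'(a)$. Since they are orthogonal, $\rho''(a)\rho''(a)^T$ and $\rho''(a)^T\rho''(a)$ preserve each of them. So $\mu(\rho'')$ commutes with $\ba$.

Let $Y$ be the orthogonal projection of $\mu(\rho'')$ to $\ah$, which lies in $\ap$. For $X\in\ba$, the operator $\mathrm{ad}X$ on $\mathrm M_n(\RR)$ is self-adjoint and preserves $\ah$, so it commutes with this projection. Hence $Y\in\mathrm{Lie}(Z)$. By the choice of $\rho''$, we get $\tr(Y^2)=\tr(Y\mu(\rho''))=0$. So $\rho''$ is minimal, and by Fact \ref{F:RS}(i) it is $O$-conjugate to $\rho$.

For $b\in A'$, the matrix $e^{-X_b}\rho''(b)$ is a limit of $Z$-conjugates of $k_b$. It therefore commutes with $X_b$ and has eigenvalues of modulus $1$. Thus $\lambda_{\rho''}(b)=X_b$ is symmetric, and so is $\lambda_\rho(b)$.

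(iii) Let $\rho_j\rightarrow\rho$. The eigenvalues of the symmetric matrices $\lambda_{\rho_j}(b)$ are the logarithms of the moduli of the eigenvalues of $\rho_j(b)$. So these matrices form a bounded sequence. Any limit point $X$ is symmetric and commutes with $\rho(b)$, and the eigenvalues of $e^{-X}\rho(b)$ have modulus $1$. Hence $X=\lambda_\rho(b)$.
\end{proof}

\begin{lemma}\label{L:matrix}
$\Hom(A,O)$ is an $O$-equivariant strong deformation retract of the space of elementary representations in $\Hom(A,H)$.
\end{lemma}

\begin{proof}
We concatenate three homotopies. The first is $r_t$. It preserves characters, and so deforms elementary representations to minimal elementary ones.

For the second, let $W=H_1(A',\RR)$, on which $A$ acts through the finite group $A/A'$. Restriction gives an isomorphism $H^1(A,W)\cong\Hom(A',W)^{A}$. So the canonical map $A'\rightarrow W$ extends to a cocycle $c:A\rightarrow W$, which we fix. For $\rho$ minimal and elementary, $\lambda_\rho$ induces a linear map $W\rightarrow\ah$ with commutative image, and $\Ad(\rho(a))\lambda_\rho(w)=\lambda_\rho(aw)$. Define
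$$\rho_t(a)=e^{-t\lambda_\rho(c(a))}\rho(a),\qquad 0\leq t\leq1.$$
Then
$$\rho_t(a)\rho_t(a')=e^{-t\lambda_\rho(c(a)+ac(a'))}\rho(aa')=\rho_t(aa').$$
By Lemma \ref{L:hyperbolic}, $\rho_t$ is continuous in $(\rho,t)$. It takes values in the Zariski closure of $\rho(A)$, so it is elementary. Moreover $\rho_1(A')$ is bounded, and hence so is $\rho_1(A)$.

The third homotopy is $r_t$ again. The representation $\rho_1$ is conjugate to an element of $\Hom(A,O)$, which is minimal because $\mu$ vanishes on it. By Fact \ref{F:RS}, $r_1(\rho_1)\in\Hom(A,O)$. All three homotopies are $O$-equivariant and stationary on $\Hom(A,O)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:elementary}]
Let $\as=[\g,\g]$ and $H=\Aut(\as)$, and let $p:L=G\rtimes C\rightarrow H$ be the adjoint action. Choose a Cartan involution of $\as$ commuting with the compact group $p(M)$. For the associated inner product, $H$ is a matrix group as above and $p(M)\subset O$. Let $K^+=G\cap p^{-1}(O)$. This is a $C$-invariant subgroup containing $K$. It has finitely many components, since $G/K^+\cong H/O$ is contractible.

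We first retract the elementary cocycles onto $Z^1(A,K^+)$. Let $\widetilde S$ be the simply connected group with Lie algebra $\as$. It covers $H_0$, it is acted on by $H$, and it has a natural homomorphism $\iota$ to $G$. Let $\alpha$ be elementary, put $\rho=p\circ\widetilde\alpha$, and let $h_t(\rho)$ be the deformation of $\rho$ given by Lemma \ref{L:matrix}. Lift the path $h_t(\rho)(a)\rho(a)^{-1}$ in $H_0$ to a path $u_t(a)$ in $\widetilde S$ starting at $e$. By the uniqueness of lifts,
$$u_t(aa')=u_t(a)\cdot\rho(a)(u_t(a')).$$
Hence $\alpha_t(a)=\iota(u_t(a))\alpha(a)$ is a cocycle, and $p\circ\widetilde\alpha_t=h_t(\rho)$. So $\alpha_t$ is elementary and $\alpha_1\in Z^1(A,K^+)$. This homotopy is continuous, $K$-equivariant and stationary on $Z^1(A,K^+)$.

It remains to retract $Z^1(A,K^+)$ onto $Z^1(A,K)$. The Lie algebra of $K^+$ is the sum of its center $\ac$ and a compact semisimple ideal. The subgroup belonging to this ideal and the maximal torus of $\exp\ac$ are compact and normal in $K^+$, so they lie in $K$. Choose an $M$-invariant complement of $\ac\cap\ak$ in $\ac$, and let $V$ be its exponential image. Then $V$ is a closed vector subgroup, central in $K^+_0$ and normalized by $M$, and $K^+=V\rtimes K$. The endomorphisms $(v,k)\mapsto((1-t)v,k)$ of $K^+$ commute with $M$. Composing cocycles with them gives the retraction.
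\end{proof}

\begin{proof}[Proof of Theorem \ref{amenable} and Corollary \ref{flawed}]
By the Tits alternative \cite{Ti}, every linear image of $A$ is virtually solvable. So all cocycles are elementary, and the theorem follows.

For the corollary we argue as in \cite{Be,FL2}. By \cite{Sc}, $\Hom(A,G)\git G$ is the quotient by $K$ of the set of minimal elements of $\Hom(A,G)$. This set contains $\Hom(A,K)$ and is a $K$-equivariant retract of $\Hom(A,G)$. Compose the homotopy of Theorem \ref{amenable} with this retraction, and divide by $K$.
\end{proof}

\begin{remark}
The boundedness of the action cannot be omitted. Let one generator of $\ZZ^2$ act on $G=S^1\times\RR$ by $(z,t)\mapsto(ze^{it},t)$, and let the other act trivially. Then $Z^1(\ZZ^2,G)=G\times(S^1\times2\pi\ZZ)$ is disconnected, while $Z^1(\ZZ^2,S^1)$ is connected.
\end{remark}

\section{Cocycles of virtually nilpotent groups with coefficients in Lie groups}

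The two sufficiency assertions of Theorem \ref{nilpotent} are contained in Propositions \ref{P:free} and \ref{P:nilpotent}. The necessity is proved at the end of the section.

\begin{proposition}\label{P:free}
Let $A$ be a finitely generated virtually free group, and let $G$ be a connected Lie group with a bounded $A$-action. Then \eqref{E:incl} is a homotopy equivalence.
\end{proposition}

\begin{proof}
By \cite{KPS}, $A$ is the fundamental group of a finite graph of finite groups. Let $\widehat A$ be generated by the vertex groups $A_v$ and one letter $t_y$ for each edge $y$, with the relations $t_yi_y(x)t_y^{-1}=j_y(x)$. Here $i_y$ and $j_y$ embed the edge group in the groups of the initial vertex $y^-$ and the terminal vertex $y^+$. The natural epimorphism $\widehat A\rightarrow A$ has a section \cite[Chapter I, Proposition 20]{Se2}. So \eqref{E:incl} for $A$ is a retract of the same map for $\widehat A$, and it suffices to treat $\widehat A$.

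Consider the restriction map $Z^1(\widehat A,G)\rightarrow\prod_vZ^1(A_v,G)$. It is equivariant for the group $\prod_vG$, where $(g_v)$ conjugates $\widetilde\alpha|_{A_v}$ by $g_v$ and replaces $\widetilde\alpha(t_y)$ by $g_{y^+}\widetilde\alpha(t_y)g_{y^-}^{-1}$. The orbits in the base are open submanifolds \cite[Theorem 1.2]{AW}, so the map is a fiber bundle over each orbit. The same holds with $K$ in place of $G$.

By Theorem \ref{bijective}, the orbits in the two bases correspond bijectively. By Lemma \ref{L:transporter}, the inclusions of stabilizers are homotopy equivalences, and hence so are the inclusions of corresponding orbits. Over a point of $\prod_vZ^1(A_v,K)$, the two fibers are products over the edges of sets $T_K$ and $T_G$ as in Lemma \ref{L:transporter}. So the inclusion of fibers is a homotopy equivalence as well. Hence $Z^1(\widehat A,K)\rightarrow Z^1(\widehat A,G)$ is a weak equivalence. Both spaces are disjoint unions of manifolds, so it is a homotopy equivalence.
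\end{proof}

\begin{proposition}\label{P:nilpotent}
Let $A$ be finitely generated and virtually nilpotent, with $\End(\an)$ connected. Let $L\subset\GL_n(\RR)$ be a real algebraic group with a maximal compact subgroup $M$. Then there is a homotopy $h_t$ of $\Hom(A,L)$ which preserves $\Hom(A,M)$, such that $h_0$ is the identity and $h_1$ takes values in $\Hom(A,M)$.
\end{proposition}

The proof needs two lemmas and two facts. The first lemma is close to Cornulier's study of flexible algebras by means of nonnegative gradings \cite{Co}.

\begin{lemma}\label{L:path}
Let $\an$ be a finite-dimensional real Lie algebra with $\End(\an)$ connected, and let a finite group $F$ act on $\an$ by automorphisms. Then the identity can be joined to $0$ by a path of $F$-equivariant endomorphisms.
\end{lemma}

\begin{proof}
We use induction on $\dim\an$, and assume $\an\neq0$. As $\Aut(\an)$ is a proper open subset of $\End(\an)$, some sequence $g_j\in\Aut(\an)$ converges to a singular endomorphism. Choose a Levi decomposition $\Aut(\an)=R\ltimes U$ with the image of $F$ in $R$ \cite{Mo2}, and an inner product for which $R$ is stable under transposition and $F$ acts orthogonally.

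The component $g_j'\in R$ of $g_j$ is its block diagonal part with respect to an $R$-invariant splitting of an $\Aut(\an)$-composition series of $\an$. So $(g_j')$ is bounded and $\det g_j'\rightarrow0$. Write $g_j'=k_je^{X_j}$ with $k_j$ orthogonal and $X_j$ a symmetric derivation. The eigenvalues of $X_j$ are bounded above, and $\tr X_j\rightarrow-\infty$. So a limit point of $-X_j/\|X_j\|$ is a nonzero positive semidefinite derivation. Averaging over $F$, we obtain such a derivation $D$ commuting with $F$.

As $t\rightarrow\infty$, the automorphisms $e^{-tD}$ converge to an equivariant projection $\pi$ onto the proper subalgebra $\an_0=\ker D$. The map $f\mapsto\pi f|_{\an_0}$ sends $\End(\an)$ onto $\End(\an_0)$, so the latter is connected. By induction there is a path $\delta_t$ for $\an_0$, and $\delta_t\pi$ joins $\pi$ to $0$.
\end{proof}

\begin{lemma}\label{L:log}
For a real algebraic group $L\subset\GL_n(\RR)$ there is $\varepsilon\in(0,\pi)$ with the following property. If all eigenvalues of $g\in L$ have arguments in $(-\varepsilon,\varepsilon)$, then the principal logarithm $\Log g$ lies in $\al$.
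\end{lemma}

\begin{proof}
Let $P_d$ be the space of polynomials of degree at most $d$ in the matrix entries, and let $J\subset P_d$ consist of those vanishing on $L$. Take $d\geq2$ so large that $J$ defines $L$, and put $\varepsilon=\pi/d$. Let $\GL_n(\RR)$ act on $P_d$ by right translation. The eigenvalues of $X=\Log g$ on $P_d$ have imaginary parts in $(-\pi,\pi)$. So $X$ acts as the principal logarithm of the operator $g$, which is a polynomial in that operator. Hence $e^{tX}$ preserves $J$. Evaluating at the identity gives $e^{tX}\in L$.
\end{proof}

\begin{fact}[\cite{MZ}, Section 5.3]\label{F:rigid}
Let $f_y:\Gamma\rightarrow L$ be a continuous family of homomorphisms from a compact Lie group to a Lie group. Then near any $y_0$ we have $f_y=u(y)f_{y_0}u(y)^{-1}$ for a continuous $L$-valued function $u$.
\end{fact}

Indeed, the cited theorem says that subgroups near a compact subgroup are conjugate into it by elements near the identity. Applied to graphs in $\Gamma\times L$, it shows that each conjugacy class in $\Hom(\Gamma,L)$ is open and homeomorphic to a homogeneous space of $L$.

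\begin{fact}[\cite{St}, Theorem 12.2]\label{F:extend}
For a locally trivial bundle with Euclidean fibers over a locally compact separable metric space, every section over a closed subset extends to a global section.
\end{fact}

\begin{proof}[Proof of Proposition \ref{P:nilpotent}]
\emph{Step 1. Notation.} By Malcev's theorem \cite[Theorem 3.6]{We}, a solvable subgroup of $\GL_n(\CC)$ has a triangularizable subgroup of index bounded in terms of $n$. So $A$ has a torsion-free nilpotent normal subgroup $A'$ of finite index such that $\rho(A')$ is triangularizable over $\CC$ for all $\rho\in\Hom(A,L)$.

In the Zariski closure of $\rho(A')$, a semisimple element $g$ acts unipotently, hence trivially, on the unipotent radical. Its conjugates are semisimple and of the form $gu$ with $u$ in that radical, so $g$ is central. Therefore $\CC^n=\bigoplus_\chi V_\chi$, where $\chi$ runs over certain characters of $A'$, the \emph{weights} of $\rho$, and $\chi(b)^{-1}\rho(b)$ is unipotent on $V_\chi$. Counted with multiplicities, the weights depend continuously on $\rho$, by the linear independence of characters. Let $P_\chi$ be the projection to $V_\chi$.

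Let $N$ be the simply connected nilpotent group containing $A'$ as a lattice. The unipotent part of $\rho|_{A'}$ extends uniquely to a unipotent representation of $N$ \cite[Chapter II]{Ra}. Denote its differential by $\nu$.

Put $F=A/A'$. The group $A$ embeds in a Lie group $NA$ with identity component $N$ and component group $F$. A maximal compact subgroup of $NA$ is a complement to $N$, so $NA=N\rtimes F$. For $a\in A$ write $a=c(a)\bar a$ with $c(a)\in N$ and $\bar a\in F$.

Let $W=\an/[\an,\an]$, and denote the images in $W$ of $X\in\an$ and of $b\in A'$ by $[X]$ and $[b]$. The image $\Lambda$ of $A'$ is a lattice in $W$. Choose $b_1,\dots,b_r\in A'$ mapping to a basis of $\Lambda$. Then the $\log b_i$ generate $\an$. Fix an $F$-invariant norm on $W^*$ with $|\xi([b_i])|\leq\|\xi\|$ for all $i$. Choose $\varepsilon$ so that Lemma \ref{L:log} holds for both $L$ and the algebraic group $M$.

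\emph{Step 2. Local logarithms.} Let $m>0$ be a multiple of the order of the torsion subgroup of $A'/[A',A']$. Let $\Omega_m$ be the set of $\rho$ such that for each weight $\chi$ there is an $\RR$-linear map $\ell_{m,\chi}:W\rightarrow\CC$ with
$$\chi(b)^m=e^{m\ell_{m,\chi}([b])}\quad(b\in A'),\qquad\|m\operatorname{Im}\ell_{m,\chi}\|<\varepsilon.$$
This map is unique, and $\Omega_m$ is open. By Dirichlet's approximation theorem, applied to the arguments of the at most $nr$ numbers $\chi(b_i)$, finitely many $\Omega_m$ cover $\Hom(A,L)$. From now on $m$ ranges over this finite set. For $\rho\in\Omega_m$ define a homomorphism of Lie algebras by
$$\varphi_m(X)=\nu(X)+\sum_\chi\ell_{m,\chi}([X])P_\chi,\qquad X\in\an.$$
We have $\varphi_m(\log b_i)=\frac1m\Log(\rho(b_i)^m)$. Hence $\varphi_m$ takes values in $\al$ and depends continuously on $\rho\in\Omega_m$. It takes values in the Lie algebra of $M$ if $\rho(A)\subset M$. The uniqueness of $\nu$ and of the $\ell_{m,\chi}$ gives
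\begin{equation}\label{E:adapted}
\Ad(\rho(a))\varphi_m(X)=\varphi_m(\Ad(a)X),\qquad a\in A.
\end{equation}

\emph{Step 3. The first homotopy.} Choose a partition of unity $(\psi_m)$ with closed supports $D_m\subset\Omega_m$, and put $\varphi=\sum_m\psi_m(\rho)\varphi_m$. This has the same form as $\varphi_m$, with $\sum_m\psi_m(\rho)\ell_{m,\chi}$ in place of $\ell_{m,\chi}$. So it is a homomorphism $\an\rightarrow\al$ which satisfies \eqref{E:adapted} and is continuous in $\rho\in\Hom(A,L)$. We use the same letters for the integrated homomorphisms $N\rightarrow L$. Put
$$\rho^\flat(a)=\varphi(c(a))^{-1}\rho(a),\qquad\rho^\flat_m(a)=\varphi_m(c(a))^{-1}\rho(a).$$
From \eqref{E:adapted} and $c(aa')=ac(a')a^{-1}c(a)$, we see that these are homomorphisms, and that $\rho^\flat(a)\varphi(x)\rho^\flat(a)^{-1}=\varphi(\bar ax\bar a^{-1})$ for $x\in N$.

By Lemma \ref{L:path}, there is a path $\delta_t$ of $F$-equivariant endomorphisms of $N$ from the identity to the trivial one. Since $\delta_t(c(aa'))=\delta_t(c(a))\,\bar a\delta_t(c(a'))\bar a^{-1}$, the maps
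$$a\mapsto\varphi(\delta_t(c(a)))\rho^\flat(a)$$
are homomorphisms. They form a homotopy from $\rho$ to $\rho^\flat$ which preserves $\Hom(A,M)$.

\emph{Step 4. Compact groups containing $\rho^\flat(A)$.} Let $q$ be the product of all the indices $m$. For a nonempty set $I$ of indices put $D_I=\bigcap_{m\in I}D_m$, and fix $m_0\in I$. For $\rho\in D_I$ and $m\in I$, the difference $\theta_m=\varphi_m-\varphi_{m_0}$ is a linear map $W\rightarrow\al$. Its values are scalar on each $V_\chi$, so they commute with each other and with $\varphi_{m_0}(\an)$. Since
$$e^{q\ell_{m,\chi}([b])}=\chi(b)^q=e^{q\ell_{m_0,\chi}([b])},$$
the homomorphism $\exp\theta_m$ factors through the torus $W/q\Lambda$.

For $b\in A'$, $\rho^\flat_{m_0}(b)$ acts on $V_\chi$ as the $q$-th root of unity $\chi(b)e^{-\ell_{m_0,\chi}([b])}$. So $\rho^\flat_{m_0}$ factors through the finite group $\overline A=A/[A',A']A'^q$. By \eqref{E:adapted}, we obtain a homomorphism
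$$(W/q\Lambda)^I\rtimes\overline A\rightarrow L,\qquad((w_m),a)\mapsto\exp\Big(\sum_{m\in I}\theta_m(w_m)\Big)\rho^\flat_{m_0}(a),$$
from a compact Lie group, depending continuously on $\rho\in D_I$.

Its image $\Gamma_I(\rho)$ is generated by the groups $\rho^\flat_m(A)$ and $\exp((\varphi_m-\varphi_{m'})(W))$ with $m,m'\in I$. So it is independent of $m_0$ and increases with $I$. It contains $\rho^\flat(A)$ when $I=\{m\mid\rho\in D_m\}$, and it lies in $M$ when $\rho(A)\subset M$.

\emph{Step 5. The second homotopy.} By Facts \ref{F:rigid} and \ref{F:max}, the set
$$\mathcal E_I=\{(\rho,x)\in D_I\times L/M\mid\Gamma_I(\rho)x=x\}$$
is a locally trivial bundle over $D_I$ with Euclidean fibers. We construct a continuous map $x:\Hom(A,L)\rightarrow L/M$ such that $x(\rho)$ is fixed by $\Gamma_I(\rho)$ whenever $\rho\in D_I$.

Let $x$ be the base point on $\Hom(A,M)$. Suppose that $x$ is defined, with the required property, on the closed set $Y_k=\Hom(A,M)\cup\bigcup_{|J|>k}D_J$. For each $I$ with $|I|=k$, use Fact \ref{F:extend} to extend $x|_{D_I\cap Y_k}$ to a section of $\mathcal E_I$. Two different such sets $D_I$ meet only inside $Y_k$, so the extensions fit together. If $\rho\in D_I\setminus Y_k$, then $I=\{m\mid\rho\in D_m\}$, and the required property follows because $\Gamma_I(\rho)$ increases with $I$. Downward induction on $k$ now gives $x$ on all of $\Hom(A,L)$.

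In particular $\rho^\flat(A)$ fixes $x(\rho)$. Apply Fact \ref{F:max}(ii) to $L$ with the trivial group of automorphisms, and write $x(\rho)=s(z(\rho))M$ with $z(\rho)\in E$. The homotopy $s(tz(\rho))^{-1}\rho^\flat s(tz(\rho))$ leads from $\rho^\flat$ into $\Hom(A,M)$. It is stationary if $\rho\in\Hom(A,M)$, since then $z(\rho)=0$. Together with Step 3, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilpotent}]
The sufficiency in (i) follows from Proposition \ref{P:free}. For (ii), apply Proposition \ref{P:nilpotent} to the algebraic group $L=G\rtimes C$ and to $M=K\rtimes C$. As $C$ is finite, $h_t$ preserves $Z^1(A,G)$ and $Z^1(A,K)$. So $h_1$ is a homotopy inverse of \eqref{E:incl}.

For the necessity, let $A'$ be a torsion-free nilpotent normal subgroup of finite index, and put $F=A/A'$. Given a Lie group $G_1$ with a maximal compact subgroup $K_1$, let $A$ act on $G=\Map(F,G_1)$ by $(ag)(y)=g(a^{-1}y)$, and put $K=\Map(F,K_1)$. Restriction to $A'$ and evaluation at $e\in F$ define a map $Z^1(A,G)\rightarrow\Hom(A',G_1)$. If $\sigma:F\rightarrow A$ is a transversal with $\sigma(e)=e$, this map has the section $f\mapsto\alpha$ given by
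$$\alpha(a)(y)=f\big(\sigma(y)^{-1}a\,\sigma(a^{-1}y)\big).$$
Both maps are natural in $G_1$. So if \eqref{E:incl} is a homotopy equivalence, then so is $\Hom(A',K_1)\rightarrow\Hom(A',G_1)$.

In (ii), take for $G_1$ the unipotent group $N$ containing $A'$ as a lattice. Then $K_1$ is trivial, so $\End(\an)\cong\Hom(A',N)$ must be contractible.

In (i), suppose that $A$ is not virtually cyclic. Then $\dim\an\geq2$, so $H^2(A',\RR)\cong H^2(\an,\RR)\neq0$ by \cite{No,Di}. Choose a central extension $\ZZ\rightarrow B\rightarrow A'$ whose class is nonzero in $H^2(A',\RR)$. Embed $B$ as a lattice in a simply connected nilpotent group $\widetilde G_1$, and put $G_1=\widetilde G_1/\ZZ$ and $K_1=\RR/\ZZ$. Pulling back the covering $\widetilde G_1\rightarrow G_1$ assigns to each $f\in\Hom(A',G_1)$ a class in $H^2(A',\ZZ)$, which is constant along paths. Its image in $H^2(A',\RR)$ vanishes if $f(A')\subset K_1$, but not for the inclusion $B/\ZZ\rightarrow G_1$. So $\Hom(A',K_1)$ misses a path component of $\Hom(A',G_1)$.
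\end{proof}

\section{The right-angled Artin group of the pentagon}

In this section $A$, $G$ and $K$ are as in Theorem \ref{pentagon}. We use the following form of Smith theory.

\begin{fact}[\cite{Br}, Chapter III, Theorem 4.1]\label{F:Smith}
Let $\tau$ be a simplicial involution of a finite-dimensional complex $X$ which preserves a subcomplex $X_c$. If $H_*(X,X_c;\FF_2)=0$, then $H_*(X^\tau,X_c^\tau;\FF_2)=0$.
\end{fact}

This applies to a semialgebraic involution of a semialgebraic set $X$ with an invariant closed semialgebraic subset $X_c$, since such a pair has an equivariant triangulation.

\begin{proof}[Proof of Theorem \ref{pentagon}]
Let $(X,X_c)$ be either of the two pairs in the theorem, where $\Hom(A,K)/K$ is regarded as a closed subset of the character variety. Put $J=\mathrm{diag}(1,1,-1)$. The involution $\tau(g)=J\bar gJ$ of $G$ preserves $K$, so it acts on $(X,X_c)$. By Fact \ref{F:Smith}, it suffices to find a nonempty open and closed subset of $X^\tau$ which does not meet $X_c$.

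Identify $G$ with $\SL_2(\CC)/\{\pm1\}$, acting on $\mathfrak{sl}_2(\CC)\cong\CC^3$ with the quadratic form $\det$. Lifts of $\rho(a_i)$ and $\rho(a_{i+1})$ to $\SL_2(\CC)$ either commute or anticommute. The condition that they anticommute for all $i$ is open, closed and invariant under conjugation. So it defines an open and closed subset $Y$ of $X$.

Anticommuting elements of $\SL_2(\CC)$ are the same as orthogonal unit vectors in $\mathfrak{sl}_2(\CC)$. Thus $Y$ consists of the representations, or their classes, of the form
$$\rho(a_i)=2x_ix_i^T-1,\qquad x_i\in\CC^3,\quad\langle x_i,x_i\rangle=1,\quad\langle x_i,x_{i+1}\rangle=0,$$
where $\langle\ ,\ \rangle$ is the standard bilinear form. Put $p_i=\langle x_{i-1},x_{i+1}\rangle^2$. Since $\tr\rho(a_{i-1}a_{i+1})=4p_i-1$, the $p_i$ are continuous functions on $Y$. They are real on $Y\cap X^\tau$, and at most $1$ on $Y\cap X_c$.

In an orthonormal basis beginning with $x_1,x_2$, we have $x_0=(0,u,u')$ and $x_3=(v,0,v')$. Here $p_1=u^2=1-u'^2$, $p_2=v^2=1-v'^2$ and $p_4=(u'v')^2$. By cyclic symmetry,
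$$p_{i+3}=(1-p_i)(1-p_{i+1})\qquad\text{for all }i.$$
So if all $p_i\geq1$, then no $p_i$ equals $1$. Hence
$$P=\{y\in Y\cap X^\tau\mid p_i(y)>1\text{ for all }i\}$$
is both open and closed in $X^\tau$. It does not meet $X_c$.

Finally, $P$ contains a representation coming from the regular right-angled hyperbolic pentagon. Explicitly, let $\omega=2\pi/5$ and
$$x_j=(1-\cos\omega)^{-1/2}\big(\cos j\omega,\ \sin j\omega,\ \sqrt{-1}\sqrt{\cos\omega}\big).$$
Then $\langle x_j,x_j\rangle=1$, $\langle x_j,x_{j+1}\rangle=0$ and $J\bar x_j=x_j$. Moreover,
$$p_j=\Big(\frac{\cos2\omega-\cos\omega}{1-\cos\omega}\Big)^2=\frac{3+\sqrt5}{2}>1.$$
So $P$ is nonempty, and $H_*(X,X_c;\FF_2)\neq0$.
\end{proof}

\begin{remark}
A right-angled Artin group whose graph contains an induced pentagon retracts onto $A$. Hence Theorem \ref{pentagon} holds for all such groups.
\end{remark}

\end{document}
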